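\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Maximum Overhang by Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Why can $n$ unit blocks not reach more than $6n^{1/3}$ past the edge of a
table? Paterson, Peres, Thorup, Winkler and Zwick answered this by
developing a theory of mass movement problems. We give a short,
self-contained proof of their theorem. A comparison with a parabola shows
that the moment of the overhanging load must halve within a short distance.
Summing a geometric series of such distances gives the bound $5.75n^{1/3}$,
for every~$n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The overhang problem is an old exercise in statics, which Coffin~\cite{C23}
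put to the readers of the \emph{Monthly} in 1923. Its textbook solution, with
one block on each level, reaches about $\frac12\ln n$, and counterweights can
double this~\cite{H05}. Paterson and Zwick~\cite{PZ09} did far better, with
stacks that reach about $0.57n^{1/3}$. Paterson, Peres, Thorup, Winkler and
Zwick~\cite{PPTWZ} then proved that no balanced stack goes beyond $6n^{1/3}$.

\subsection{What does the upper bound take?}

The proof in~\cite{PPTWZ} treats the forces in a stack as masses that the
blocks move around. A splitting order on distributions reduces general moves
to extreme ones. Two inequalities between the spread and the second moment of
a distribution then show that order $d^3$ moves are needed to carry a fixed
fraction of the mass a distance~$d$. A truncation and mirroring construction
makes this estimate one-sided, and an induction passes from a fixed fraction
of the mass to the outermost block.

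We know of no other proof. Florescu, Peres and R\'acz~\cite{FPR18} give a
short version of the $d^3$ estimate for moves on the integers, and extend it
to other graphs, but they treat only a fixed fraction of the mass. The recent
study of small stacks by Zha, Zhuang and Chang~\cite{ZZC26} refers
to~\cite{PPTWZ} for the general bound.

\subsection{Our proof}

We deduce the theorem from a single estimate: \emph{if the weight to the
right of a point $r\ge0$ is at most $3s^3$, then the moment of the overhanging
load at least halves between $r$ and $r+s$.} To prove it, we put a parabola
above the graph of the moment, let each block draw one chord, and check that
the chords cannot raise the parabola by much. The estimate is one-sided from
the outset, so there is no mirroring. Convexity replaces the splitting order,
and the two spread inequalities give way to integrating the square of a linear
function.

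Several ingredients are borrowed. From~\cite{PPTWZ} come the ideas of slicing
the stack one block at a time, of leaving the weight of each block frozen in
place, and of working through geometrically shrinking scales. Our chords are
the extreme moves of that paper in another form, and our energy is a relative
of its spread. Encoding a distribution by a potential function, so that
sweeping mass out of an interval draws a chord, is the device of Chacon and
Walsh~\cite{CW76}. Claim~\ref{C-energy} is an instance of an inequality for
products of orthogonal projections, found for example in
Sen~\cite[Lemma~2]{S11}. Everything we use is proved below.

\subsection{Contents}

Section~\ref{sec:model} recalls the model and states the theorem.
Section~\ref{sec:moments} reduces the theorem to the halving estimate, which
is proved in Section~\ref{sec:halving}. Section~\ref{sec:concl} records two
by-products and what remains open.

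\section{The Model}\label{sec:model}

We use the two-dimensional, frictionless model of~\cite{PPTWZ}. A \emph{stack}
consists of homogeneous rectangular blocks $B_1,\dots,B_n$, of length~$1$ and
weight~$1$, lying horizontally on a table~$B_0$ and on one another. Block $B_i$
occupies the interval $I_i=[a_i,a_i+1]$ of the horizontal axis, and the table
occupies $I_0=(-\infty,0]$. The \emph{overhang} is $\max_i(a_i+1)$. We number
the blocks from the bottom up, so that $B_j$ can rest on $B_k$ only if $j>k$.

If $B_j$ rests on $B_k$, the two press on each other with a vertical force
$f_{jk}\ge0$, acting at a position $x_{jk}\in I_j\cap I_k$.

\begin{definition}[Balance]
A stack is \emph{balanced} if these forces and positions can be chosen so
that, for $1\le i\le n$,
\begin{equation}\label{E-balance}
\sum_{k<i}f_{ik}\;=\;1+\sum_{j>i}f_{ji}\,,\qquad
\sum_{k<i}f_{ik}x_{ik}\;=\;\Bigl(a_i+\frac12\Bigr)+\sum_{j>i}f_{ji}x_{ji}\,,
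\end{equation}
where the sums run over the contacts below and above $B_i$.
\end{definition}

Our goal is the main theorem of~\cite{PPTWZ}.

\begin{theorem}\label{T-main}
For every $n\ge1$, no balanced stack of $n$ blocks has overhang greater than
$6n^{1/3}$.
\end{theorem}

From now on we fix a balanced stack, and forces satisfying~\eqref{E-balance}.

\section{Loads and moments}\label{sec:moments}

\subsection{From forces to convex functions}

Write $u_+=\max\{u,0\}$.

\begin{definition}[Loads and moments]
For $0\le i\le n$, the \emph{load} on $B_0,\dots,B_i$ is the measure $\mu_i$ on
the real line consisting of
\begin{itemize}
\item a point mass $f_{jk}$ at $x_{jk}$, for each contact with $k\le i<j$, and
\item a unit mass spread uniformly over $I_k$, for each $1\le k\le i$.
\end{itemize}
We let
\[
M_i(x)=\int (y-x)_+\,d\mu_i(y)\,,\qquad
M(x)=\max_{0\le i\le n}M_i(x)\,,\qquad
W(x)=\mu_n\bigl([x,\infty)\bigr)\,.
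\]
\end{definition}

Thus $M_i(x)$ is the moment about~$x$ of the part of the load to the right
of~$x$. As $\mu_n$ contains only the weights of the blocks, $W(x)$ is the
weight of the stack to the right of~$x$, counting fractions of blocks.

\begin{lemma}\label{L-basic}
For all real $x$ and all $s>0$:
\begin{enumerate}
\item[(i)] Each $M_i$ is convex, and $M_0(x)=0$ if $x\ge0$.
\item[(ii)] For $i\ge1$, $M_i(x)=M_{i-1}(x)$ unless $x$ is interior to $I_i$.
\item[(iii)] $M(x)\le M(x+s)+ns$.
\item[(iv)] $s\,W(x+s)\le M(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $(y-x)_+$ is convex in~$x$ and $\mu_0$ is supported on
$(-\infty,0]$.

To pass from $\mu_{i-1}$ to $\mu_i$, we remove the forces below $B_i$ and add
its weight and the forces above it. So $\mu_i-\mu_{i-1}$ is supported
on~$I_i$, and by~\eqref{E-balance} it integrates every affine function to zero.
If $x$ is not interior to $I_i$, then $y\mapsto(y-x)_+$ is affine on $I_i$,
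which gives~(ii).

It also follows that every $\mu_i$ has the same total mass as $\mu_n$,
namely~$n$. Integrating $(y-x)_+\le(y-x-s)_++s$ now gives~(iii). For~(iv), the
mass in $[x+s,\infty)$ contributes at least $s\,W(x+s)$ to $M_n(x)$.
\end{proof}

The estimate that drives the proof is the following.

\begin{lemma}[Halving]\label{L-half}
If $r\ge0$, $s>0$ and $W(r)\le3s^3$, then $M(r+s)\le\frac12M(r)$.
\end{lemma}

We prove it in Section~\ref{sec:halving}, after seeing why it suffices.

\subsection{From halving to overhang}

A small weight makes the moment fall quickly, and a small moment leaves room
for only a small weight further out. We use these two facts in turn.

\begin{proof}[Proof of Theorem~\ref{T-main}]
Define $t$ by $n=3t^3$. Since $W\le n$, Lemma~\ref{L-half} applies with $s=t$
at every $r\ge0$. Together with Lemma~\ref{L-basic}(iii), it gives
$2M(t)\le M(0)\le M(t)+nt$. Hence $M(t)\le nt=3t^4$, and halving once more,
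$M(2t)\le\frac32t^4$.

Let $s_k=2^{-k/4}t$, $r_0=2t$ and $r_{k+1}=r_k+s_k$. We claim that, for all
$k\ge0$,
\[
M(r_k)\le\tfrac32s_k^4\qquad\text{and}\qquad W(r_k)\le3s_k^3\,.
\]
We have just seen this for $k=0$. If it holds for $k$, then
Lemma~\ref{L-half} and Lemma~\ref{L-basic}(iv) give, respectively,
\[
M(r_{k+1})\le\tfrac34s_k^4=\tfrac32s_{k+1}^4
\qquad\text{and}\qquad
W(r_{k+1})\le\frac{M(r_k)}{s_k}\le\tfrac32s_k^3\le3s_{k+1}^3\,.
\]
This proves the claim. The points $r_k$ increase to
\[
R\;=\;\Bigl(2+\frac1{1-2^{-1/4}}\Bigr)t\;<\;8.29\,(n/3)^{1/3}\;<\;5.75\,n^{1/3}\,,
\]
and $W(R)\le W(r_k)\le3s_k^3\to0$. So $W(R)=0$, and no block extends
beyond~$R$.
\end{proof}

\section{Proof of the halving lemma}\label{sec:halving}

Fix $r$ and $s$ as in Lemma~\ref{L-half}. All functions in this section are
considered on $[r,\infty)$. For $1\le i\le n$, let $J_i=I_i\cap[r,\infty)$ and
let $\ell_i\le1$ be its length. Then
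\begin{equation}\label{E-cubes}
\sum_{i=1}^n\ell_i^3\;\le\;\sum_{i=1}^n\ell_i\;=\;W(r)\;\le\;3s^3\,.
\end{equation}

\subsection{A parabola and its chords}

We start with the parabola that has height $M(r)$ at $r$ and touches the axis
at $r+2s$:
\[
P_0(x)=c\,(x-r-2s)^2\,,\qquad\text{where}\quad c=\frac{M(r)}{4s^2}\ge0\,.
\]
We obtain $P_i$ from $P_{i-1}$ by replacing the part of its graph over $J_i$
with the chord joining the two ends of that part. If $\ell_i=0$ we change
nothing. Each $P_i$ is continuous and piecewise quadratic. Since $r$ is
interior to no~$J_i$, we always have $P_i(r)=M(r)$.

\begin{claim}\label{C-above}
$M_i\le P_i$ for $0\le i\le n$.
\end{claim}

\begin{proof}
We use induction, starting from $M_0=0\le P_0$. At $r$ we have
$M_i(r)\le M(r)=P_i(r)$. If $x>r$ is not interior to $J_i$, then it is not
interior to $I_i$, and Lemma~\ref{L-basic}(ii) gives
$M_i(x)=M_{i-1}(x)\le P_{i-1}(x)=P_i(x)$. In particular, $M_i\le P_i$ at both
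ends of $J_i$. The inequality extends to all of $J_i$, where $M_i$ is convex
and $P_i$ is affine.
\end{proof}

\subsection{How high can the chords rise?}

Let $D_i=P_i-P_0$, so that $D_0=0$ and $D_i(r)=0$. We measure $D_i$ by its
\emph{energy} $E_i=\int_r^\infty D_i'(x)^2\,dx$.

\begin{claim}\label{C-energy}
$E_i\le E_{i-1}+\frac13c^2\ell_i^3$ for $1\le i\le n$.
\end{claim}

\begin{proof}
We may assume that $\ell_i>0$. The functions $D_i$ and $D_{i-1}$ agree outside
$J_i$ and at its ends, so their derivatives have the same average $m$
over~$J_i$. Inside $J_i$ we have $D_i''=-2c$, and therefore
$D_i'(x)=m-2c(x-z)$, where $z$ is the midpoint of~$J_i$. Thus
\[
\int_{J_i}D_i'(x)^2\,dx\;=\;m^2\ell_i+\tfrac13c^2\ell_i^3
\;\le\;\int_{J_i}D_{i-1}'(x)^2\,dx+\tfrac13c^2\ell_i^3\,,
\]
as the square of an average is at most the average of the square.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L-half}]
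By Claim~\ref{C-energy} and~\eqref{E-cubes}, $E_i\le c^2s^3$ for every~$i$.
The Cauchy--Schwarz inequality then gives
\[
D_i(r+s)\;=\;\int_r^{r+s}D_i'(x)\,dx\;\le\;\sqrt{sE_i}\;\le\;cs^2\,.
\]
So, by Claim~\ref{C-above}, for every $i$,
\[
M_i(r+s)\;\le\;P_0(r+s)+D_i(r+s)\;\le\;cs^2+cs^2\;=\;\tfrac12M(r)\,.\qedhere
\]
\end{proof}

The proof of Theorem~\ref{T-main} is now complete.

\section{Concluding remarks and open problems}\label{sec:concl}

The size of the blocks mattered only in~\eqref{E-cubes}, where we needed a
piece of length $\ell$ to weigh at least $\ell^3$. This is also true of a piece
of a homogeneous block of length $L$ and weight $L^3$. The bound $5.75n^{1/3}$
therefore holds for any mixture of such blocks of total weight~$n$. That the
order $n^{1/3}$ persists in this setting was noted in~\cite{PPTWZ}.

The method also applies to weightless blocks. Let $n\ge2$, let $\mu_0$ be a
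finite collection of point masses in $(-\infty,0]$ of total mass at most~$n$,
and let $\mu_1,\dots,\mu_n$ arise by successively rearranging the mass within
unit intervals $I_1,\dots,I_n$, preserving total mass and center of mass. Put
$\lambda=\log_2n$. It is proved in~\cite{PPTWZ} that less than one unit of
$\mu_n$ lies beyond $2n^{1/3}\lambda$. It is conjectured there that the right
order is $n^{1/3}\lambda^{2/3}$, matching an example of H{\aa}stad.

To obtain this bound, define $M_i$ and $M$ as before, and repeat
Section~\ref{sec:halving} with $P_0$ set to zero beyond $r+2s$. The term added
to $m^2\ell_i$ in Claim~\ref{C-energy} is now
$\min_a\int_{J_i}(P_0'-a)^2$. This is at most $c^2/3$, as we see by taking
$a=P_0'(z)$, and it vanishes unless $I_i$ meets $(r,r+2s)$. So the
nonincreasing function $M$ at least halves across any window $(r,r+2s)$,
$r\ge0$, that meets at most $3s^3$ of the~$I_i$. Take $s=(n/\lambda)^{1/3}\ge1$
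and lay $\lceil3\lambda\rceil$ windows end to end, from $0$ to a point
$R\le8s\lambda$. Each $I_i$ meets at most two windows, so at most
$2n/(3s^3)=\frac23\lambda$ windows fail the condition, and $M$ halves more than
$2\lambda$ times. No mass gets beyond position $n$, so $M(0)\le n^2$, and hence
$M(R)<1$. Less than one unit of mass therefore lies beyond
$R+1\le9n^{1/3}\lambda^{2/3}$, as conjectured.

We have chosen constants to keep the arithmetic simple, and we do not recover
the refinement to $4.5n^{1/3}$ for large $n$ that is outlined
in~\cite{PPTWZ}. Numerical evidence in~\cite{PZ09} suggests that about
$1.02n^{1/3}$ is achievable. The true asymptotic constant remains unknown, and
it would be interesting to see how close one can get by starting from a better
curve than a parabola.

\end{document}
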